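# A short proof of the surgery formula for the spinorial τ-invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Ammann–Dahl–Humbert surgery theorem for the conformal infimum of the first Dirac eigenvalue, in every codimension at least two and with the original threshold constant. The proof takes one pointed limit of subcritical solutions, based at their maxima. It does not use the existence theorem for the critical nonlinear Dirac equation. We also obtain an explicit lower bound for the threshold in codimension two.

## 1. Introduction

Throughout, $0\le k\le n-2$ and
$$d=n-k-1,\qquad p=\frac{2n}{n-1},\qquad q=\frac{2n}{n+1}.$$
Thus $\frac1q+\frac1p=1$ and $\frac1q-\frac1p=\frac1n$. We write $(\cdot,\cdot)$ for the $L^2$ pairing and $\sigma$ for the round metric on $S^d$. The circle always carries its bounding spin structure.

For a closed Riemannian spin $n$-manifold $(Y,g)$, possibly disconnected, let $\lambda_1^+(g)$ be the first non-negative eigenvalue of the Dirac operator $D$. Put
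$$\lambda(Y,g)=\inf_{\tilde g\in[g]}\lambda_1^+(\tilde g)\operatorname{Vol}(Y,\tilde g)^{1/n},\qquad \tau^+(Y)=\sup_g\lambda(Y,g).$$
The invariant $\lambda$ is written $\lambda^+_{\min}$ in [ADH].

For $\ell\ge0$, an **$\ell$-solution** on a Riemannian spin $n$-manifold is a $C^1$ spinor $\psi$ with
$$D\psi=\ell|\psi|^{p-2}\psi,\qquad 0<\|\psi\|_p\le1 .$$
The model spaces are
$$\mathbb M_c=\big(\mathbb R^k\times\mathbb R\times S^d,\ e^{2ct}|dv|^2+dt^2+\sigma\big),\qquad c\in[-1,1].$$
The threshold $\Lambda_{n,k}$ is the infimum of all $\ell>0$ for which some $\mathbb M_c$ carries an $\ell$-solution in $L^2\cap L^\infty$.

Let $(M,g)=(M_1,g_1)\sqcup(M_2,g_2)$ be a closed Riemannian spin $n$-manifold. Let $W$ be a closed spin $k$-manifold embedded in both $M_1$ and $M_2$ with trivialized normal bundles. We may take the trivializations orthonormal. Removing tubular neighbourhoods and gluing the two boundaries $W\times S^d$ gives a manifold $N$. As in [ADH], the data are compatible with orientations and spin structures, and $N$ carries any spin structure that restricts to the given ones on the two pieces.

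**Theorem** ([ADH, Theorems 1.1 and 1.2]).

**(A)** *If $\ker D^g=0$, there are metrics $g_\theta$ on $N$, $\theta\in(0,1)$, such that*
$$\min\{\lambda(M,g),\Lambda_{n,k}\}\le\liminf_{\theta\to0}\lambda(N,g_\theta)\le\limsup_{\theta\to0}\lambda(N,g_\theta)\le\lambda(M,g).$$
*Consequently $\tau^+(N)\ge\min\{\tau^+(M),\Lambda_{n,k}\}$.*

**(B)** $\Lambda_{n,k}>0$.

### Previous work

The case $k=0$ is due to Ammann and Humbert [AH]. For general $k$, the only proof I know is the original one of Ammann, Dahl and Humbert [ADH]. It relies on Ammann's existence theorem for the critical equation [A2], which is itself proved by blow-up analysis. It then makes separate compactness arguments for the reduction to product metrics, for each of four subcases of (A), and for (B).

Ammann and Große [AG] later characterized $\Lambda_{n,k}$ variationally and gave explicit lower bounds for $k\le n-3$. They note that no explicit bound was available for $k=n-2$.

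### What is new

The contribution is a simpler proof of the full theorem.

1. **The critical equation is never solved on a closed manifold.** We use subcritical solutions, which exist by the direct method, and let the exponent tend to $p$ while the neck is stretched.
2. **One limit replaces the four subcases.** A global linear estimate (Lemma 4) gives the two-sided bound (5). This shows that the limit based at a maximum point never vanishes, and that it lies in $L^2$ whenever this is needed. There is no need to track where the mass goes.
3. **The other two compactness arguments disappear.** The reduction to product metrics becomes a linear perturbation estimate, and (B) follows from the inequalities of Sobolev and Hölder. The latter argument also gives
$$\Lambda_{n,n-2}\ge\frac1{4n-2}\qquad(n\ge3).$$

From [ADH] I keep the shape of the neck (here in a one-parameter form), the use of the spectral gap of $S^d$, and the idea of passing to a limit solution. Lemmas 1 and 3 are known [L, A1, A2], and their short proofs are included. No result of [ADH] or [A2] is assumed.

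## 2. Standard facts

Besides the Sobolev and Rellich theorems and the formula $D^2=\nabla^*\nabla+\frac14\mathrm{scal}$, we use the following linear facts.

**(F1) Conformal covariance** [H]. If $\tilde g=u^2g$, then
$$D^{\tilde g}\big(u^{-\frac{n-1}2}\phi\big)=u^{-\frac{n+1}2}D^g\phi .$$
Hence $(D\phi,\phi)$, $\|D\phi\|_q$, $\|\phi\|_p$ and the notion of $\ell$-solution are conformally invariant.

**(F2) Elliptic theory** (see [LM, T]). Let $1<a<\infty$.

- If $\psi,D\psi\in L^a_{\rm loc}$, then $\psi\in W^{1,a}_{\rm loc}$. The interior estimates are uniform along smoothly convergent sequences of metrics. If $D\psi$ is locally Hölder continuous, then $\psi\in C^1$.
- On a closed manifold the spectrum of $D$ is discrete and unbounded in both directions. If $\ker D=0$, then $D:W^{1,a}\to L^a$ is an isomorphism, and in particular
$$\|\phi\|_p+\|\nabla\phi\|_q\le C\|D\phi\|_q .\tag{1}$$
- On a complete manifold, $C_c^\infty$ is dense in $\{\psi\in L^2:D\psi\in L^2\}$ for the graph norm.

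**(F3) Change of metric** [BG]. The spinor bundles of two metrics $g,g'$ are identified by a natural fibrewise isometry. If $|g'-g|\le\frac12$, then
$$|D^{g'}\phi-D^g\phi|\le C|g'-g|\,|\nabla\phi|+C\big(|g'-g|+|\nabla(g'-g)|\big)|\phi| .$$

**(F4) Sphere factors.** The Dirac eigenvalues of $S^j$ have absolute value at least $j/2$ [B]. On a Riemannian spin product $P\times S^d$, the operator $D$ is the sum of two anticommuting, formally self-adjoint parts. The square of the spherical part is therefore at least $d^2/4\ge1/4$. So for any $P$, complete or not,
$$\|\phi\|_2\le2\|D\phi\|_2\qquad\text{for all }\phi\in C^1_c(P\times S^d).\tag{2}$$

## 3. The variational problem

For any Riemannian spin $n$-manifold $X$, let $\mu(X)\in[0,\infty]$ be the best constant in
$$(D\phi,\phi)\le\mu(X)\,\|D\phi\|_q^2,\qquad\phi\in C_c^\infty(X).\tag{3}$$
It is conformally invariant and monotone under inclusion of open sets. If $Y$ is closed and $\ker D=0$, then $\mu(Y)<\infty$ by (1), and (3) extends by continuity to $W^{1,q}\subset L^p$.

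**Lemma 1.** *If $Y$ is closed and $\ker D=0$, then $\lambda(Y)=1/\mu(Y)$.*

*Proof.* Let $u>0$ be smooth with $\int u^n=1$. By the spectral theorem and (F1),
$$\frac1{\lambda_1^+(u^2g)}=\sup_{\phi\ne0}\frac{(D\phi,\phi)}{\int u^{-1}|D\phi|^2}.$$
Hölder's inequality gives $\int u^{-1}|D\phi|^2\ge\|D\phi\|_q^2$. Equality is approached by taking $u$ proportional to $(|D\phi|^2+\delta)^{1/(n+1)}$ and letting $\delta\to0$. Now take the supremum over $u$. ∎

The next lemma says that submanifolds of codimension at least two are negligible. Part (c) adapts the perturbation argument that [AH] uses for $C^1$-convergent metrics. Our metrics need not converge in $C^1$, but smallness of the derivative in $L^n$ is enough.

**Lemma 2.** *Let $(Y,g)$ be closed with $\ker D=0$. Let $S\subset Y$ be a closed submanifold of dimension $k\le n-2$, and let $r=\operatorname{dist}(\cdot,S)$.*

*(a) $\mu(Y\setminus S)=\mu(Y)$.*

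*(b) If $Y\setminus S$ carries an $\ell$-solution, then $\ell\ge\lambda(Y)$.*

*(c) Suppose the normal bundle of $S$ has an orthonormal trivialization, and let $h$ be the induced metric on $S$. Then there are metrics $g_\varepsilon$ with invertible Dirac operator which equal $h+dr^2+r^2\sigma$ near $S$, in normal exponential coordinates, and satisfy $\lambda(Y,g_\varepsilon)\to\lambda(Y,g)$ as $\varepsilon\to0$.*

*Proof.* Choose cut-offs $0\le\eta_\varepsilon\le1$ equal to $1$ on $\{r\le\varepsilon\}$, supported in $T_\varepsilon=\{r\le2\varepsilon\}$, with $|d\eta_\varepsilon|\le2/\varepsilon$. Note that $\operatorname{Vol}T_\varepsilon\le C\varepsilon^2$.

(a) For smooth $\phi$ we have $\|\eta_\varepsilon\phi\|_{W^{1,q}}^q\le C\varepsilon^{2-q}\to0$. So $C_c^\infty(Y\setminus S)$ is dense in $W^{1,q}(Y)$, which gives (a).

(b) Let $\psi$ be the solution and put $f=\ell|\psi|^{p-2}\psi\in L^q(Y)$. The spinor $\psi-D^{-1}f\in L^p(Y)$ pairs to zero with $D\phi$ for every $\phi\in C_c^\infty(Y\setminus S)$. These $D\phi$ are dense in $L^q(Y)$, by (F2) and the density just proved. Hence $\psi=D^{-1}f\in W^{1,q}(Y)$, and in particular $\ell\neq0$. By (3),
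$$\ell\|\psi\|_p^p\le\mu(Y)\,\ell^2\|\psi\|_p^{2p-2}.$$
Since $0<\|\psi\|_p\le1$, this gives $\ell\ge1/\mu(Y)=\lambda(Y)$.

(c) The smooth metric $g^\circ=h+dr^2+r^2\sigma$ agrees with $g$ at the points of $S$. So $g_\varepsilon=g+\eta_\varepsilon(g^\circ-g)$ satisfies $|g_\varepsilon-g|\le C\varepsilon$ and $|\nabla(g_\varepsilon-g)|\le C$, and equals $g$ outside $T_\varepsilon$. By (F3), Hölder's inequality and (1),
$$\|D^{g_\varepsilon}\phi-D\phi\|_q\le C\varepsilon\|\nabla\phi\|_q+C(\operatorname{Vol}T_\varepsilon)^{1/n}\|\phi\|_p\le o(1)\|D\phi\|_q ,$$
uniformly in $\phi$. The volume forms also converge uniformly. Thus replacing $g$ by $g_\varepsilon$ changes both $(D\phi,\phi)$ and $\|D\phi\|_q^2$ by $o(1)\|D\phi\|_q^2$. Hence $D^{g_\varepsilon}$ is invertible for small $\varepsilon$, and $\mu(Y,g_\varepsilon)\to\mu(Y,g)$. Apply Lemma 1. ∎

Taking $S$ to be a point recovers the known inequality [A1]
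$$\lambda(Y)\le\lambda(S^n).\tag{4}$$
Indeed, $(Y,g_\varepsilon)$ then contains a flat ball, and hence a rescaled copy of every bounded open subset of $\mathbb R^n$. So $\mu(Y,g_\varepsilon)\ge\mu(\mathbb R^n)=\mu(S^n)$, by (a) and stereographic projection. Let $\varepsilon\to0$.

**Lemma 3.** *Let $Y$ be closed and let $\delta>0$. For every $s\in(2,p)$ close enough to $p$, there are $\ell\in[0,\lambda(Y)+\delta]$ and a $C^1$ spinor $\psi$ with*
$$D\psi=\ell|\psi|^{s-2}\psi,\qquad\|\psi\|_s=1 .$$

*Proof.* If $\ker D\ne0$, take $\ell=0$ and a harmonic spinor.

Otherwise let $s'=s/(s-1)>q$. The operator $D^{-1}:L^{s'}\to W^{1,q}\hookrightarrow L^s$ is compact. So $(D^{-1}f,f)$ attains a maximum $\mu_s>0$ on the unit ball of $L^{s'}$. A maximizer satisfies $\|f\|_{s'}=1$ and $D^{-1}f=\mu_s|f|^{s'-2}f$. Then $\psi=|f|^{s'-2}f$ has $\|\psi\|_s=1$ and solves the equation with $\ell=1/\mu_s$. Testing with $D\phi/\|D\phi\|_{s'}$ for fixed smooth $\phi$ gives $\liminf_{s\to p}\mu_s\ge\mu(Y)$, and hence the bound on $\ell$.

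For regularity, if $\psi\in L^a$ with $a\ge s$, then $\psi\in W^{1,a/(s-1)}$. The Sobolev embedding then lowers $1/a$ by $\frac1n-\frac{s-2}a\ge\frac2s-\frac2p>0$. After finitely many steps, $\psi\in W^{1,a}$ for all $a<\infty$. So $\psi$ and $D\psi$ are Hölder continuous, and $\psi\in C^1$. ∎

## 4. The neck

Let $S\subset M$ be the union of the two copies of $W$. In this section we assume that $g=h_j+dr^2+r^2\sigma$ near the copy in $M_j$. After scaling $g$, this holds on $\{r\le2\}$.

Choose a metric $\hat g$ on $M\setminus S$ that is conformal to $g$ and equals $r^{-2}g$ for $r\le2$. There, with $t=-\log r$,
$$\hat g=e^{2t}h_j+dt^2+\sigma .$$

Fix a smooth function $w:[0,3]\to\mathbb R$ by rounding the corner of $\min\{x,3-x\}$, so that
$$|w'|\le1,\qquad w(x)=\min\{x,3-x\}\ \text{ for }x\notin(1,2),\qquad w\ge1\ \text{ on }[1,2].$$
Fix also a smooth path of metrics $h_x$ on $W$, equal to $h_1$ for $x\le1$ and to $h_2$ for $x\ge2$.

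For $L\ge1$, realize $N$ as the union of $\{r\ge1\}\subset M$ and the neck $W\times[0,3L]\times S^d$. Define
$$g_L=\begin{cases}\hat g&\text{on }\{r\ge1\},\\[2pt] e^{2Lw(t/L)}h_{t/L}+dt^2+\sigma&\text{on the neck.}\end{cases}$$
Put $r=e^{-t}$ on the first third of the neck and $r=e^{t-3L}$ on the last third. This shows that $g_L$ is smooth, and that $(N,g_L)$ contains an isometric copy of
$$\Omega_L=\{r>e^{-L}\}\subset(M\setminus S,\hat g).$$

The neck is a Riemannian product with $S^d$. Its spin structure is induced from $W\times B^{d+1}$, so it is a product with the bounding structure on $S^d$. Thus (2) applies on the neck.

**Lemma 4.** *There is a constant $C_0$, independent of $L$, such that every $C^1$ spinor on $(N,g_L)$ satisfies*
$$\|\psi\|_2\le2\|D\psi\|_2+C_0\|\psi\|_\infty .$$

*Proof.* Take a cut-off $0\le\chi(t)\le1$ supported in the open neck, with $\chi=1$ on $[1,3L-1]$ and $|\chi'|\le2$. Both $1-\chi$ and $d\chi$ are supported in $\{r\ge1/e\}$, whose volume $V$ does not depend on $L$. By (2),
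$$\|\psi\|_2\le2\|D(\chi\psi)\|_2+\|(1-\chi)\psi\|_2\le2\|D\psi\|_2+5V^{1/2}\|\psi\|_\infty.\qquad∎$$

We say that a sequence $(N,\gamma_i,x_i)$ **converges to** $(X,\gamma)$ if there are open sets $U_i\subset X$ and embeddings $\Theta_i:U_i\to N$, preserving orientations and spin structures, such that:

- every compact subset of $X$ lies in $U_i$ for large $i$;
- $\Theta_i^*\gamma_i\to\gamma$ in $C^\infty_{\rm loc}$;
- $x_i\in\Theta_i(U_i)$, and $\Theta_i^{-1}(x_i)$ converges in $X$.

**Lemma 5.** *Let $L_i\to\infty$ and $x_i\in N$. A subsequence of $(N,g_{L_i},x_i)$ converges to $(M\setminus S,\hat g)$ or to some $\mathbb M_c$ with $|c|\le1$. Along this subsequence, $(N,\rho_i^2g_{L_i},x_i)$ converges to $\mathbb R^n$ for any constants $\rho_i\to\infty$.*

*Proof.* If infinitely many $x_i$ lie in a fixed compact set $\{r\ge\delta\}$, use the inclusions $\Omega_{L_i}\subset N$.

Otherwise $x_i=(y_i,t_i,z_i)$ lies in the neck for large $i$, with $t_i\to\infty$ and $3L_i-t_i\to\infty$. Then
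$$a_i:=L_iw(t_i/L_i)\ge\min\{t_i,\,3L_i-t_i,\,L_i\}\to\infty .$$
Pass to a subsequence with $y_i\to y$, $t_i/L_i\to b$ and $z_i$ convergent. Choose coordinates on $W$ near $y$ in which $h_b(y)$ is Euclidean. Set
$$\Theta_i(v,t,z)=(y_i+e^{-a_i}v,\ t_i+t,\ z)\qquad\text{for }|v|,|t|<R_i,$$
where $R_i\to\infty$ slowly. By Taylor's formula,
$$L_iw\big((t_i+t)/L_i\big)-a_i\longrightarrow ct\quad\text{in }C^\infty_{\rm loc},\qquad c=w'(b)\in[-1,1].$$
Hence $\Theta_i^*g_{L_i}\to e^{2ct}|dv|^2+dt^2+\sigma$. After composing with a reflection of $S^d$ if necessary, $\Theta_i$ preserves orientations. It preserves spin structures because both are bounding along $S^d$.

For the last assertion, take oriented coordinates on the limit space in which the metric is Euclidean at $\lim\Theta_i^{-1}(x_i)$. Compose $\Theta_i$ with $\xi\mapsto\Theta_i^{-1}(x_i)+\xi/\rho_i$. ∎

## 5. Proof of (A)

It suffices to treat metrics $g$ that are products near $S$, and to prove the inequalities for the family $g_L$ as $L\to\infty$. Indeed, given any $g$ and $\theta$, Lemma 2(c) provides such a metric $g'$ with $\ker D^{g'}=0$ and $|\lambda(M,g')-\lambda(M,g)|<\theta$. For $L$ large enough, $g_\theta:=g'_L$ then satisfies
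$$\min\{\lambda(M,g),\Lambda_{n,k}\}-2\theta\le\lambda(N,g_\theta)\le\lambda(M,g)+2\theta .$$

**Upper bound.** By conformal invariance and Lemma 2(a),
$$\mu(N,g_L)\ge\mu(\Omega_L)\nearrow\mu(M\setminus S)=\mu(M).$$
Since $\lambda(N,g_L)$ equals either $0$ or $1/\mu(N,g_L)$, we get $\limsup_{L\to\infty}\lambda(N,g_L)\le\lambda(M)$.

**Lower bound.** By Lemma 3 there are sequences
$$L_i\to\infty,\qquad s_i\nearrow p,\qquad 0\le\ell_i\to\ell\le\liminf_{L\to\infty}\lambda(N,g_L),$$
and $C^1$ spinors $\psi_i$ on $(N,g_{L_i})$ with
$$D\psi_i=\ell_i|\psi_i|^{s_i-2}\psi_i,\qquad\int|\psi_i|^{s_i}=1 .$$
We must show that $\ell\ge\min\{\lambda(M),\Lambda_{n,k}\}$.

Let $m_i=\max|\psi_i|$, attained at $x_i$. The normalization gives $1\le m_i^{s_i-2}\|\psi_i\|_2^2$ and $\|D\psi_i\|_2^2\le\ell_i^2m_i^{s_i-2}$. So Lemma 4 yields
$$\boxed{\ m_i^{2-s_i}\ \le\ \|\psi_i\|_2^2\ \le\ C\big(m_i^{s_i-2}+m_i^2\big).\ }\tag{5}$$
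Since $s_i\to p>2$, the numbers $m_i$ are bounded away from zero. If they are bounded above, then so is $\|\psi_i\|_2$.

After passing to a subsequence, $m_i$ is bounded or tends to infinity. If it is bounded, put $\gamma_i=g_{L_i}$ and $\phi_i=\psi_i$. Otherwise put
$$\gamma_i=\rho_i^2g_{L_i},\qquad\phi_i=\psi_i/m_i,\qquad\rho_i=m_i^{s_i-2}\to\infty .$$
This rescaling preserves the equation. It multiplies the integral of the $s_i$-th power by $\rho_i^nm_i^{-s_i}=m_i^{(n-1)(s_i-p)}$, which is at most $1$ for large $i$. In either case, on $(N,\gamma_i)$,
$$D\phi_i=\ell_i|\phi_i|^{s_i-2}\phi_i,\qquad\int|\phi_i|^{s_i}\le1,\qquad C^{-1}\le|\phi_i(x_i)|=\|\phi_i\|_\infty\le C .$$

By Lemma 5, a subsequence of $(N,\gamma_i,x_i)$ converges to a space $X$. Pull the $\phi_i$ back to $X$, identifying spinor bundles as in (F3). By (F2) they are bounded in $W^{1,2n}_{\rm loc}$. So a subsequence converges locally uniformly to a bounded, locally Hölder continuous spinor $\phi$ with $D\phi=\ell|\phi|^{p-2}\phi$ weakly. By (F2) again, $\phi\in C^1$. It is nonzero at the limit of the base points, and passing to the limit on compact sets gives $\|\phi\|_p\le1$.

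Thus $\phi$ is a bounded $\ell$-solution on $X$. It remains to read off the conclusion.

- If $X=(M\setminus S,\hat g)$, then $\ell\ge\lambda(M)$ by (F1) and Lemma 2(b).
- If $X=\mathbb R^n$, which is conformal to $S^n\setminus\{\mathrm{pt}\}$, then likewise $\ell\ge\lambda(S^n)$. By (4), $\ell\ge\lambda(M)$.
- If $X=\mathbb M_c$, then we did not rescale, so $m_i$ is bounded and $\phi\in L^2$ by (5). Also $\ell\ne0$, because (2) and (F2) exclude nonzero harmonic $L^2$ spinors on $\mathbb M_c$. Hence $\ell\ge\Lambda_{n,k}$ by definition.

This proves (A). ∎

## 6. Proof of (B)

If $n=2$, then $\mathbb M_c=\mathbb R\times S^1$ is conformal to $S^2$ minus two points. Lemma 2(b) gives $\Lambda_{2,0}\ge\lambda(S^2)>0$.

Let $n\ge3$ and put $\nu=\frac{2n}{n-2}$. The scalar curvature of $\mathbb M_c$ is at least $-k(k+1)$. So (2) and the formula for $D^2$ give
$$\|\phi\|_2\le2\|D\phi\|_2,\qquad\|\nabla\phi\|_2\le(k+1)\|D\phi\|_2\qquad\text{for }\phi\in C_c^\infty(\mathbb M_c).\tag{6}$$

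The space $\mathbb M_c$ is tiled by the images of $Q=[0,1]^{k+1}\times S^d$ under the isometries
$$(v,t,z)\mapsto\big(e^{-cj}(v+\alpha),\,t+j,\,z\big),\qquad\alpha\in\mathbb Z^k,\ j\in\mathbb Z .$$
On $Q$ the model metrics with $|c|\le1$ are uniformly equivalent. Apply the Sobolev inequality of $Q$ to $|\phi|$ on each tile and sum the squares. With (6) this gives
$$\|\phi\|_\nu\le A\|D\phi\|_2,\tag{7}$$
where $A$ depends only on $n$ and $k$. By (F2), inequality (7) holds whenever $\phi,D\phi\in L^2$.

In particular it holds for an $\ell$-solution $\psi\in L^2\cap L^\infty$. Since $\frac12=\frac1n+\frac1\nu$ and $n(p-2)=p$, Hölder's inequality gives
$$\|\psi\|_\nu\le A\ell\,\big\||\psi|^{p-2}\psi\big\|_2\le A\ell\,\|\psi\|_p^{p-2}\|\psi\|_\nu\le A\ell\,\|\psi\|_\nu .$$
As $0<\|\psi\|_\nu<\infty$, we get $\ell\ge1/A$. Hence $\Lambda_{n,k}\ge1/A>0$. ∎

### An explicit constant in codimension two

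This is not needed for the Theorem. Let $k=n-2\ge1$. We show that (7) holds with $A=4n-2$.

Let $u$ be a compactly supported $C^1$ function on $\mathbb M_c$. Reversing $t$ if necessary, assume $c\ge0$. Put $H=(|\nabla u|+|u|)e^{kct}$. Integration along coordinate lines, towards $+\infty$ in the case of $t$, gives
$$e^{(k-1)ct}|u|\le\int H\,dv_j\quad(1\le j\le k),\qquad e^{kct}|u|\le\int H\,dt,\qquad e^{kct}|u|\le\int_{S^1}H\,dz .$$
The product of the $n$ left-hand sides is $\big(|u|^{n/(n-1)}e^{kct}\big)^{n-1}$, and the volume form is $e^{kct}\,dv\,dt\,dz$. The iterated Hölder inequality from the usual Gagliardo–Nirenberg proof therefore yields
$$\|u\|_{n/(n-1)}\le\|\nabla u\|_1+\|u\|_1 .$$
Take $u=|\phi|^{2(n-1)/(n-2)}$, whose exponent is at most $4$. The Cauchy–Schwarz inequality and (6) give
$$\|\phi\|_\nu\le4\|\nabla\phi\|_2+\|\phi\|_2\le(4n-2)\|D\phi\|_2 .$$
Hence $\Lambda_{n,n-2}\ge1/(4n-2)$. No attempt has been made to optimize this constant.

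## References

[A1] B. Ammann, *A spin-conformal lower bound of the first positive Dirac eigenvalue*, Differential Geom. Appl. 18 (2003), 21–32.

[A2] B. Ammann, *The smallest Dirac eigenvalue in a spin-conformal class and cmc immersions*, Comm. Anal. Geom. 17 (2009), 429–479; arXiv:math/0309061.

[ADH] B. Ammann, M. Dahl, E. Humbert, *Surgery and the spinorial τ-invariant*, Comm. Partial Differential Equations 34 (2009); arXiv:0710.5673.

[AG] B. Ammann, N. Große, *Relations between threshold constants for Yamabe type bordism invariants*, J. Geom. Anal. 26 (2016); arXiv:1502.05232.

[AH] B. Ammann, E. Humbert, *The spinorial τ-invariant and 0-dimensional surgery*, J. Reine Angew. Math. 624 (2008); arXiv:math/0607716.

[B] C. Bär, *The Dirac operator on space forms of positive curvature*, J. Math. Soc. Japan 48 (1996), 69–83.

[BG] J.-P. Bourguignon, P. Gauduchon, *Spineurs, opérateurs de Dirac et variations de métriques*, Comm. Math. Phys. 144 (1992), 581–599.

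[H] N. Hitchin, *Harmonic spinors*, Adv. Math. 14 (1974), 1–55.

[L] J. Lott, *Eigenvalue bounds for the Dirac operator*, Pacific J. Math. 125 (1986), 117–126.

[LM] H. B. Lawson, M.-L. Michelsohn, *Spin Geometry*, Princeton University Press, 1989.

[T] M. E. Taylor, *Pseudodifferential Operators*, Princeton University Press, 1981.
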